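\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[ruled, lined]{algorithm2e}
\usepackage[sc]{mathpazo}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cost}{\textnormal{\textsc{Cost}}}
\newcommand{\Delay}{\textnormal{\textsc{Delay}}}
\newcommand{\Cp}{\textnormal{\textsc{Cap}}}
\newcommand{\Opt}{\textnormal{\textsc{Opt}}}

\begin{document}

\title{Online Capacity Scaling With Many Resources\\ and Unknown Job Sizes}
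\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data center that switches capacity off saves power, but it delays jobs and must later pay to switch the capacity on again. To our knowledge, worst-case guarantees for the sum of these three costs have been limited to one pool of identical servers. We consider $d$ separately scalable resources, and jobs whose processing rate is an arbitrary monotone concave function of the resources they receive. We propose a memoryless algorithm, Market-Balanced Capacity Scaling (MBCS), that never observes job sizes. We prove that it is $\mathcal{O}(\log^2 d)$-competitive for weighted flow-time plus switching cost plus power, regardless of the number of jobs and the cost parameters. For heterogeneous servers with compatibility constraints the ratio is $\mathcal{O}(\log d)$, which is optimal. In general, no algorithm is better than $(\log d)^{3/2-o(1)}$-competitive, even with randomization and known sizes. Our upper bound holds for every fixed power of the flow-time, and over this family of objectives the exponent $2$ is best possible. We also obtain $(1+\varepsilon)$-consistency with unreliable predictions, and a constant competitive ratio for one pool with an integer number of servers.
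\end{abstract}

\section{Introduction.}

\subsection{Background and motivation.}

Capacity scaling is the task of deciding, without knowing the future workload, how much of a data center to keep active. Its competitive analysis goes back to Lin et al.~\cite{lin}, in whose model no work is carried over from one time step to the next. Rutten and Mukherjee~\cite{rm} let unprocessed work wait in a queue. Their Balanced Capacity Scaling (BCS) algorithm is $5$-competitive for the sum of flow-time, switching cost and power.

That result concerns one kind of server and one kind of work, and the amount of waiting work is known. Real systems differ in each respect. Processors, accelerators, memory and network links are scaled separately and at very different costs. Some resources are \emph{substitutes}, as when a job may run on any of several server types. Others are \emph{complements}, as when a job needs processors and memory at the same moment. Moreover, the size of a job is usually not known until it finishes.

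Scaling can then no longer be separated from scheduling. Which capacity is needed depends on which jobs are run, and the right jobs to run depend on the capacity. Neither side has a satisfactory general theory on its own. With $d$ decision variables and general convex costs, the competitive ratio is linear in $d$ even without a queue~\cite{sellke, christianson}. With fixed capacity and general packing constraints, a deterministic scheduler that does not know the sizes needs a speed-up that grows with the number of jobs~\cite{ikm}. We ask whether \emph{a system with many resources can be scaled and scheduled online, with a loss that is independent of the workload and grows only slowly with the number of resources}.

\subsection{Our contributions.}

We answer this question affirmatively. In our model, each of $d$ resources has its own switching and power cost. Each job has a weight, an unknown size, and a concave function that maps an allocation of resources to a processing rate. A job pays its weight times the $\alpha$-th power of its flow-time. The case $\alpha=1$ is weighted flow-time, and larger values of $\alpha$ penalize long delays. Our contributions are as follows.

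\medskip\noindent
\textbf{(1) A polylogarithmic competitive ratio.}
MBCS allocates the active capacity by proportional fairness. It then spends on capacity at a rate proportional to the current delay cost, and divides the spending according to the prices of this allocation. For fixed $\alpha$, we prove that MBCS is
\[
\mathcal{O}\big(\log(2d)\cdot\log(2k)\big)\text{-competitive},
\]
where $k\le d$ bounds the number of resources that a job needs simultaneously (Theorem~\ref{th:main}). For one resource and one kind of work, the rule reduces to BCS.

\medskip\noindent
\textbf{(2) Lower bounds.}
For bounded $k$, which includes heterogeneous servers, the ratio $\mathcal{O}(\log d)$ is optimal. For general $k$, every online algorithm has ratio at least $(\log d)^{\max(3/2,\,2-3/\alpha)-o(1)}$, even if it is randomized and knows the sizes (Theorem~\ref{th:lower}). Hence no exponent smaller than $2$ is valid for all $\alpha$. For $\alpha=1$ we place the exponent between $3/2$ and $2$, and do not determine it.

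\medskip\noindent
\textbf{(3) Predictions and integer capacity.}
Our analysis tolerates jobs that are handed to MBCS late, so MBCS can be used as a subroutine. This gives an algorithm for $d$ resources that is $(1+\varepsilon)$-competitive if a predicted workload is exact, and $\mathcal{O}(\varepsilon^{-4}\log^2 (2d))$-competitive always (Theorem~\ref{th:pred}). It also gives a constant ratio for one pool with an integer number of servers (Theorem~\ref{th:int}), a case left open in~\cite{rm}.

\subsection{Related works.}

The closest work is that of Rutten and Mukherjee~\cite{rm}, from which we take the balancing rule. Their potential function compares two scalar queue lengths. We instead compare schedules job by job. Also for identical servers, Lam et al.~\cite{lam} and Chan et al.~\cite{chan} obtain constant ratios for flow-time plus energy with sleep states. Vaze and Nair~\cite{vaze} consider sequential jobs of equal size in discrete time. For a linear switching cost $\beta>1$ they obtain the ratio $\mathcal{O}(\beta^{1/4})$.

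Several resources have been studied when work cannot wait. Albers and Quedenfeld~\cite{aq} give a $2d$-competitive algorithm for $d$ server types with integer counts. For fractional covering constraints with service and movement costs, Buchbinder et al.~\cite{bcn} obtain a logarithmic ratio. Theorem~\ref{th:lower} shows that a logarithmic ratio is impossible once jobs may wait. Azar and Panigrahi~\cite{ap} treat unrelated machines with one-time startup costs and a makespan constraint. Online algorithms with unreliable predictions were formalized in~\cite{lv}, and are studied for convex costs with switching in~\cite{chw}.

Scheduling with concave rates and \emph{fixed} capacity goes back to Edmonds~\cite{edmonds}. Im et al.~\cite{ikm} introduced proportional fairness, which is the Eisenberg--Gale allocation~\cite{eg}, to this area. For $n$ jobs and general packing constraints, they show that it is $\mathcal{O}(\log n)$-competitive for weighted flow-time with speed $\mathcal{O}(\log n)$. Constant speed suffices under structural conditions such as monotonicity, substitutability or submodularity~\cite{ikm, cip, jlz}. We need no such condition.

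We use several other known ideas. Multiplicative updates with an additive $1/d$ term, and lower bounds by repeated halving, come from online covering~\cite{alon, bn}. Spreading a job evenly over a window is the average rate rule of Yao et al.~\cite{yds}. The tail bound in Lemma~\ref{lem:smooth} is of John--Nirenberg type~\cite{jn}, and we prove it by Khas'minskii's moment argument~\cite{khas}. Trusting a prediction only after the online cost has become comparable to its cost is an idea used in~\cite{apt}. The sleep rule in Theorem~\ref{th:int} is in the spirit of~\cite{lam}.

\subsection{Notation and organization.}

Inequalities between vectors are coordinatewise, and $[K]=\{1,\dots,K\}$. An interval $I$ has length $|I|$, and $cI$ is the interval of length $c|I|$ with the same midpoint. Sections~\ref{sec:model} and~\ref{sec:prelim} contain the model and definitions. The results are stated in Section~\ref{sec:results}, and the two main theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} lists open problems. The remaining proofs are in the appendix.

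\section{Model description.}
\label{sec:model}

Activating one unit of resource $i\in[d]$ costs $\beta_i>0$, and keeping it active costs $\theta_i\ge0$ per unit time. A \emph{capacity path} is a function $m:\R\to\R^d_+$ of bounded variation that is initially zero. Its cost is
\begin{equation}
\Cp(m):=\sum_{i=1}^d\Big(\beta_i V^+(m_i)+\theta_i\int m_i(t)\diff t\Big),
\end{equation}
where $V^+$ is the total upward variation.

An instance is a finite set of jobs. Job $j$ has a release time $r_j\ge0$, a weight $\omega_j>0$, a size $x_j>0$ and a \emph{rate function} $u_j:\R^d_+\to\R_+$. The function $u_j$ is continuous, concave, non-decreasing and not identically zero, and $u_j(0)=0$. A \emph{schedule} consists of a capacity path $m$ and measurable allocations $z_j(t)\in\R^d_+$ that vanish before $r_j$ and satisfy $\sum_j z_j(t)\le m(t)$ for almost all $t$. Job $j$ completes at the first time $C_j$ with $\int_{r_j}^{C_j}u_j(z_j(t))\diff t=x_j$. It is \emph{alive} during $[r_j,C_j)$, and its flow-time is $F_j=C_j-r_j$. For a fixed $\alpha\ge1$, the objective is
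\begin{equation}
\Cost:=\Delay+\Cp(m),\qquad\text{where}\qquad \Delay:=\sum_j\omega_jF_j^\alpha .
\end{equation}
Let $\Opt$ be the infimum of the cost over all schedules. The following types of jobs may be mixed freely in one instance.
\begin{enumerate}[(i)]
\item \textbf{Heterogeneous servers.} A job that runs at speed $s_i\ge0$ on servers of type $i$ has $u(z)=\sum_i s_iz_i$. If it can use only one server at a time, then $u(z)=\max\{\sum_is_iy_i: 0\le y\le z,\ \sum_iy_i\le1\}$.
\item \textbf{Multi-resource jobs.} A job that needs $a_i$ units of resource $i$ per unit rate has $u(z)=\min_{i:a_i>0}z_i/a_i$. Limited parallelism is modeled by composing $u$ with a concave speed-up curve.
\item \textbf{Data transfers.} If the resources are the links of a network, then $u(z)$ is the maximum flow between the endpoints of the job under link capacities $z$.
\end{enumerate}

\begin{remark}
\label{rem:rm}
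The model of~\cite{rm} corresponds to $d=1$, $\alpha=1$, $u_j(z)=z$ and $\omega_j=\omega x_j$, in the limit of small jobs. One convention differs: we require all work to be completed, whereas~\cite{rm} stops charging at a finite horizon. In both models, capacity is divisible, unbounded and activated instantly.
\end{remark}

\section{Preliminary concepts.}
\label{sec:prelim}

An online algorithm knows $\beta$, $\theta$ and $\alpha$. It learns $\omega_j$ and $u_j$ at time $r_j$, and it observes completions. It is \emph{clairvoyant} if it also learns $x_j$ at time $r_j$, and \emph{non-clairvoyant} otherwise. It is $c$-competitive if its expected cost is at most $c\cdot\Opt$ on every instance.

The next definition measures how many resources a job needs at once.

\begin{definition}
A rate function $u$ has \emph{width} at most $k$ if for every $\zeta\in\R^d_+$ there are finitely many vectors $\zeta^a\in\R^d_+$, each with at most $k$ non-zero coordinates, and numbers $\gamma_a\ge0$, such that
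\begin{equation}
\label{eq:width}
\sum_a\gamma_a\le1,\qquad \sum_a\gamma_a\zeta^a\le\zeta,\qquad \sum_a\gamma_au(\zeta^a)\ge u(\zeta).
\end{equation}
An instance has width at most $k$ if all its rate functions do.
\end{definition}

Every instance has width at most $d$. The jobs in example (i) have width one. In (ii) the width is at most the number of required resources, and in (iii) it is at most the length of a longest path.

A \emph{block} is a function $h\one_I$, where $h>0$ and $I$ is a bounded interval. On resource $i$ it costs $h(\beta_i+\theta_i|I|)$. A \emph{step path} is a capacity path whose coordinates are finite sums of blocks. The functional $\Cp$ is subadditive and positively homogeneous. For a step path $y$, let $\mathcal I_i(h)$ be the set of maximal intervals of $\{t: y_i(t)>h\}$. Then
\begin{equation}
\label{eq:layers}
\Cp(y)=\sum_i\int_0^\infty\sum_{I\in\mathcal I_i(h)}(\beta_i+\theta_i|I|)\diff h .
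\end{equation}
In particular, $y$ can be written as a finite sum of blocks whose costs add up to $\Cp(y)$.

It suffices to compare with offline schedules that use step paths. Indeed, an offline path $y$ may be taken to have bounded support. By the coarea formula, the right side of~\eqref{eq:layers} is at most $\Cp(y)$ when level sets are taken up to null sets. Keep only the levels $h=\gamma(n+U)$ for $n=0,1,\dots$, with $U$ uniform on $[0,1]$, and give each of them height $\gamma$. Add one block of height $\gamma$ per resource that covers the support. The resulting step path dominates $y$ almost everywhere, and its expected cost is at most $\Cp(y)+\mathcal{O}(\gamma)$. Now let $\gamma\downarrow0$.

\section{Main results.}
\label{sec:results}

\subsection{Market-Balanced Capacity Scaling algorithm.}

An alive job accrues delay cost at rate $w_j(t):=\alpha\omega_j(t-r_j)^{\alpha-1}$. Let $W(t)$ be the sum of these rates over the alive jobs, so that $\Delay=\int W(t)\diff t$. For a capacity vector $m$, the proportionally fair allocation solves
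\begin{equation}
\label{eq:pf}
U_t(m):=\max\Big\{\sum_{j\text{ alive}}w_j(t)\ln u_j(z_j)\;:\;z_j\ge0,\ \sum_jz_j\le m\Big\}.
\end{equation}
Suppose that all $m_i$ are positive. We call a probability vector $\pi\in\R^d_+$ a \emph{share vector} at $(t,m)$ if
\begin{equation}
\label{eq:share}
U_t(m')\le U_t(m)\qquad\text{for all } m'\ge0 \text{ with } \sum_i\pi_i\,\frac{m'_i}{m_i}\le1 .
\end{equation}
Share vectors are obtained from prices. The function $U_t$ is concave and non-decreasing, so it has a supergradient $p\ge0$ at $m$, namely a vector of Lagrange multipliers of~\eqref{eq:pf}. If $p\ne0$, then $\pi_i=p_im_i/\langle p,m\rangle$ satisfies~\eqref{eq:share}. This is the fraction of the market's revenue that resource $i$ earns. If $p=0$, then every $\pi$ satisfies~\eqref{eq:share}.

\begin{algorithm}[ht]
\DontPrintSemicolon
Start from $m(0)=0$. At each time $t$, allocate $m(t)$ according to~\eqref{eq:pf}, let $\pi(t)$ be a share vector at $(t,m(t))$, and set
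\begin{equation}
\label{eq:ode}
\beta_i\frac{\diff m_i(t)}{\diff t}=W(t)\Big(\pi_i(t)+\frac1d\Big)-\theta_im_i(t)\qquad\text{for all } i\in[d].
\end{equation}
\caption{MBCS}
\end{algorithm}

MBCS spends on capacity at total rate $2W(t)$. One half follows the revenue, and the other half is spread evenly. Each resource uses its income to pay for power, and grows or shrinks with the balance. Appendix~\ref{app:wellposed} verifies that~\eqref{eq:ode} has a solution, that all $m_i(t)$ are positive after the first release, and that all jobs complete.

\begin{remark}
In the setting of Remark~\ref{rem:rm}, $W(t)=\omega q(t)$, where $q(t)$ is the waiting work. Equation~\eqref{eq:ode} becomes $\beta\diff m/\diff t=2\omega q-\theta m$. This is BCS with the parameters chosen in~\cite{rm}.
\end{remark}

Our main result bounds the cost of MBCS. Its proof is in Section~\ref{sec:proofmain}. We have not optimized the constants. Define
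\begin{equation}
\Gamma:=4\cdot10^4\,\alpha\,\log_2(2d)\,\ln(16\alpha k).
\end{equation}

\begin{theorem}
\label{th:main}
Fix an instance of width at most $k$, and any schedule for it with delay cost $\Delay^*$ and capacity path $m^*$. The cost of MBCS is at most
\begin{equation}
10\,(32\alpha)^\alpha\cdot\Delay^*+5\,\Gamma\cdot\Cp(m^*).
\end{equation}
In particular, for fixed $\alpha$, the deterministic non-clairvoyant algorithm MBCS is $\mathcal{O}(\log(2d)\log(2k))$-competitive, and it is $\mathcal{O}(\log^2(2d))$-competitive on all instances.
\end{theorem}

\subsection{Lower bounds.}

The factor $\log(2d)$ is the cost of not knowing which substitutes to activate. The factor $\log(2k)$ is the cost of not knowing when to run jobs that need complements. The next theorem, proved in Section~\ref{sec:prooflower}, shows that these two difficulties compound.

\begin{theorem}
\label{th:lower}
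Fix $\alpha\ge1$. For each of the following bounds and all large $d$, there are costs $\beta_i$, with $\theta=0$, for which every randomized clairvoyant online algorithm has competitive ratio
\begin{enumerate}[{\normalfont(i)}]
\item $\Omega(\log d)$, even on instances of width one;
\item $\Omega\big((\log d)^{3/2}/\sqrt{\log\log d}\,\big)$;
\item $\Omega\big((\log d)^{2-3/\alpha}/\log\log d\big)$, provided that $\alpha>3$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For fixed $\alpha$ and bounded width, the optimal competitive ratio is $\Theta(\log d)$. For unrestricted width and any $\varepsilon>0$, the optimal ratio lies between $\Omega((\log d)^{2-\varepsilon})$ and $\mathcal{O}(\log^2d)$ for every fixed $\alpha>\max(3,3/\varepsilon)$. Both statements hold with or without clairvoyance and randomization.
\end{corollary}

\subsection{Unreliable predictions.}

Let $\alpha=1$. At time zero, the algorithm receives a predicted instance and fixes a schedule for it that uses a step path. We call this schedule the \emph{plan}. Let $P$ be its cost, which may be taken arbitrarily close to the optimum of the predicted instance, and let $\hat F_j$ be its flow-times.

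An actual job is \emph{matched} if the prediction has a job with the same index, release time, weight and rate function. Let $\mathcal E$ be the set of actual jobs that are unmatched or larger than predicted. We measure the error by
\[
\eta:=\Opt(\mathcal E)+\sum_{j\in\mathcal E\text{ matched}}\omega_j\hat F_j,
\]
where $\Opt(\mathcal E)$ is the optimal cost of the jobs in $\mathcal E$ alone.

\begin{theorem}
\label{th:pred}
For every $\varepsilon\in(0,1]$, there is a deterministic non-clairvoyant algorithm whose cost on instances of width at most $k$ is at most
\begin{equation}
\min\Big((1+\mathcal{O}(\varepsilon))\,P+\mathcal{O}(\Gamma)\,\eta,\ \ \mathcal{O}(\varepsilon^{-4}\,\Gamma)\cdot\Opt\Big).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:pred}. An exact prediction has $\eta=0$. With a near-optimal plan, the cost is then at most $(1+\mathcal{O}(\varepsilon))\,\Opt$.

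\subsection{Integer capacity.}

Let $\Opt_{int}$ be the optimal cost when $m$ must be integer-valued. The ratio $\Opt_{int}/\Opt$ is unbounded~\cite{rm}, so rounding alone cannot give a competitive algorithm. Rounding combined with a sleep rule does, as we prove in Appendix~\ref{app:int}.

\begin{theorem}
\label{th:int}
Let $d=1$ and $\alpha=1$, and suppose that every job can use a whole server, that is, $u_j(z)=z$ for $z\le1$. There is a deterministic non-clairvoyant algorithm with integer-valued capacity and cost $\mathcal{O}(\Opt_{int})$. The implied constant is absolute.
\end{theorem}

The assumption covers both fully parallel work, $u(z)=z$, and sequential jobs, $u(z)=\min(z,1)$.

\section{Proofs.}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:main}.}
\label{sec:proofmain}

We prove a stronger statement, in which the benchmark may work on a job before its release. Throughout, $m$, $z_j$, $F_j$ and $\Delay$ refer to MBCS.

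\begin{proposition}
\label{prop:main}
Fix an instance of width at most $k$. Let $m^*$ be a step path and let $z_j^*\ge0$ satisfy $\sum_jz_j^*\le m^*$. Suppose that $z_j^*$ vanishes outside a bounded interval $I_j$ that contains $r_j$, and that $\int u_j(z_j^*(t))\diff t\ge x_j$. Then $\Cp(m)\le4\,\Delay$ and
\begin{equation}
\Delay\le2\,(32\alpha)^\alpha\sum_j\omega_j|I_j|^\alpha+\Gamma\cdot\Cp(m^*).
\end{equation}
\end{proposition}

Theorem~\ref{th:main} follows by letting $I_j$ be the lifetime of job $j$ in the given schedule.

The proof concerns the jobs that MBCS finishes much later than the benchmark. In hindsight, we build a cheap path $\tilde m$ that could run each of these jobs four times as fast as MBCS does, during much of its life under MBCS. Proportional fairness rules out such an improvement whenever $\tilde m(t)$ is no more expensive than $m(t)$ at the current prices. Our first lemma shows that little delay cost accrues at all other times.

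\begin{lemma}
\label{lem:control}
Up to any time, the capacity cost of MBCS is at most four times its delay cost. Moreover, let $\tilde m$ be a step path, and let $B$ be the set of times after the first release at which $\sum_i\pi_i(t)\tilde m_i(t)/m_i(t)>1$. Then
\begin{equation}
\int_BW(t)\diff t\le6\log_2(2d)\cdot\Cp(\tilde m).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:ode} and $m_i\ge0$, the switching cost and the power cost of resource $i$ up to time $T$ are each at most $\int_0^TW(\pi_i+1/d)\diff t$. Summing over $i$ gives the first claim.

Fix $i$ and $h>0$, and let $\psi(t)=\ln(\min(m_i(t),h)+h/d)$. The values of $\psi$ lie in an interval of length $\ln(d+1)$. For almost all $t$,
\[
\beta_i\frac{\diff\psi}{\diff t}\ge\one\{m_i<h\}\,\frac{W(\pi_i+1/d)}{m_i+h/d}-\theta_i .
\]
Hence, for every bounded interval $I$,
\[
\int_I\one\{m_i<h\}\,\frac{W(\pi_i+1/d)}{m_i+h/d}\diff t\le\beta_i\ln(d+1)+\theta_i|I|\le\log_2(2d)\,(\beta_i+\theta_i|I|).
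\]
Let $y=2\tilde m$ and $\xi_i=y_i/m_i$. Sum over the maximal intervals of $\{y_i>h\}$, integrate over $h$, and sum over $i$. At a fixed time, $h$ ranges over $(m_i,y_i)$, so the denominator is at most $m_i+y_i/d$. By~\eqref{eq:layers},
\begin{equation}
\label{eq:control}
\int W\sum_i\Big(\pi_i+\frac1d\Big)\frac{(\xi_i-1)^+}{1+\xi_i/d}\diff t\le2\log_2(2d)\cdot\Cp(\tilde m).
\end{equation}
It remains to show that the sum in~\eqref{eq:control} is at least $1/3$ on $B$. If some $\xi_i\ge2d$, then its term is at least $(\xi_i-1)/(d+\xi_i)\ge1/3$. Otherwise all denominators are less than $3$. Since $\sum_i\pi_i\xi_i>2$ on $B$, the sum is then at least $\frac13\sum_i\pi_i(\xi_i-1)>\frac13$.
\end{proof}

\begin{lemma}
\label{lem:pf}
Fix a time at which all $m_i$, and $w_j$ for all alive jobs, are positive. Let $z_j'\ge0$ satisfy $\sum_jz_j'\le\tilde m$, where $\sum_i\pi_i\tilde m_i/m_i\le1$. Then
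\[
\sum_{j\textnormal{ alive}}w_j\,\frac{u_j(z_j')}{u_j(z_j)}\le W.
\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$, the allocations $(1-s)z_j+sz_j'$ fit within $(1-s)m+s\tilde m$, and~\eqref{eq:share} applies to this vector. By concavity of $u_j$,
\[
\sum_jw_j\ln\big((1-s)u_j(z_j)+su_j(z_j')\big)\le\sum_jw_j\ln u_j(z_j).
\]
Equality holds at $s=0$, so the derivative of the left side at $s=0$ is non-positive.
\end{proof}

The next lemma constructs $\tilde m$, one resource at a time. It spreads the benchmark's consumption evenly over prescribed windows. Windows of many different lengths may pile up at one point. The lemma shows that giving up a fraction $\delta$ of each job's consumption limits the resulting loss to a factor $\mathcal{O}(\log(2/\delta))$.

\begin{lemma}
\label{lem:smooth}
Consider a single resource, a step path $m^*$, and $\delta\in(0,1]$. Let $J_j$ be finitely many bounded intervals of positive length. Let $f_j\ge0$ vanish outside $3J_j$, suppose that $\sum_jf_j\le m^*$, and write $v_j=\int f_j$. Then there are functions $g_j$ and a step path $m'\ge\sum_jg_j$ such that
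\[
0\le g_j\le\frac{v_j}{|J_j|}\one_{J_j},\qquad \int g_j\ge(1-\delta)v_j,\qquad \Cp(m')\le52\ln(2/\delta)\cdot\Cp(m^*).
\]
\end{lemma}

\begin{proof}
Write $m^*$ as a sum of blocks whose costs add up to $\Cp(m^*)$, and assign the part $f_jh\one_I/m^*$ of $f_j$ to the block $h\one_I$. The conclusions are preserved under sums and scaling, so we may assume that $m^*=\one_I$. Discard the indices with $v_j=0$. Call $j$ \emph{long} if $|J_j|>|I|$, and \emph{short} otherwise.

For long $j$, let $g_j$ be the block $(v_j/|J_j|)\one_{J_j}$ and add it to $m'$. Since $\sum_jv_j\le|I|$, these blocks cost at most $\beta+\theta|I|$ in total.

From now on all indices are short. For an interval $J$, define
\[
\Lambda_J(t):=\sum_{j:\,|J_j|\le|J|}\frac{v_j}{|J_j|}\one_{J_j}(t).
\]
We claim that $\int_J\Lambda_J^n\le n!\,5^n|J|$ for all $J$ and all integers $n\ge0$. This is trivial for $n=0$. For $n\ge1$, expand $\Lambda_J^n$ and single out a factor with a longest interval in each product. This gives
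\[
\Lambda_J^n\le n\sum_{j:\,|J_j|\le|J|}\frac{v_j}{|J_j|}\one_{J_j}\,\Lambda_{J_j}^{n-1}.
\]
Only indices for which $J_j$ meets $J$ contribute to the integral over $J$. For these indices, $f_j$ vanishes outside $5J$, so their $v_j$ add up to at most $5|J|$. By induction, $\int_J\Lambda_J^n\le n\cdot5|J|\cdot(n-1)!\,5^{n-1}$, which proves the claim.

Summing the exponential series gives $\int_J\exp(\Lambda_J/10)\le2|J|$. Let $\lambda=10\ln(2/\delta)$. By Markov's inequality, $\Lambda_J>\lambda$ on at most a fraction $\delta$ of $J$. Therefore
\[
g_j(t):=\frac{v_j}{|J_j|}\one\{t\in J_j\text{ and }\Lambda_{J_j}(t)\le\lambda\}
\]
has integral at least $(1-\delta)v_j$. At a time $t$, let $l$ have a longest interval among the indices with $g_l(t)>0$. Then $\sum_jg_j(t)\le\Lambda_{J_l}(t)\le\lambda$. Also, $3J_j$ meets $I$ and $|J_j|\le|I|$, so $J_j\subseteq5I$. The block $\lambda\one_{5I}$ thus covers all short indices. The total cost is at most $(5\lambda+1)(\beta+\theta|I|)$, and $5\lambda+1\le52\ln(2/\delta)$.
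\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The bound on $\Cp(m)$ is part of Lemma~\ref{lem:control}. Let $\kappa=32\alpha$ and $\delta=1/(8\alpha k)$. Call job $j$ \emph{late} if $F_j\ge\kappa|I_j|$. For a late job, let
\[
J_j=[r_j,C_j],\qquad v_j=\int z_j^*(t)\diff t\in\R^d_+,\qquad \zeta_j=\frac{\kappa v_j}{F_j}.
\]
Jensen's inequality gives $u_j(v_j/|I_j|)\ge x_j/|I_j|$. Since $\kappa|I_j|/F_j\le1$ and $u_j(0)=0$, concavity gives
\begin{equation}
\label{eq:zeta}
u_j(\zeta_j)\ge\kappa x_j/F_j .
\end{equation}

\paragraph{The comparison schedule.}
We have $I_j\subseteq3J_j$ for late jobs. Apply Lemma~\ref{lem:smooth} to each resource $i$, with $f_j=z^*_{ji}$ for the late jobs, and multiply the results by $\kappa$. We obtain a step path $\tilde m$ with
\begin{equation}
\label{eq:tildem}
\Cp(\tilde m)\le52\,\kappa\ln(16\alpha k)\cdot\Cp(m^*),
\end{equation}
and allocations $z_j'$ that vanish outside $J_j$ and satisfy $\sum_jz_j'\le\tilde m$. On $J_j$ we can write $z'_{ji}(t)=(1-\phi_{ji}(t))\zeta_{ji}$, where $\phi_{ji}(t)\in[0,1]$ has mean at most $\delta$ over $J_j$. Set $z'_j=0$ for the other jobs.

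Fix a late job $j$, and decompose $\zeta_j$ as in~\eqref{eq:width}. Let $\phi^a(t)$ be the maximum of $\phi_{ji}(t)$ over the support of $\zeta^a$, or zero if $\zeta^a=0$. Its mean over $J_j$ is at most $k\delta$. We have $z_j'(t)\ge\sum_a\gamma_a(1-\phi^a(t))\zeta^a$. By monotonicity, concavity and~\eqref{eq:zeta},
\[
u_j(z_j'(t))\ge\sum_a\gamma_a(1-\phi^a(t))\,u_j(\zeta^a)\ge(1-\bar\phi_j(t))\,\frac{\kappa x_j}{F_j},
\]
where $\bar\phi_j$ is the average of the $\phi^a$ with weights proportional to $\gamma_au_j(\zeta^a)$. The mean of $\bar\phi_j$ over $J_j$ is at most $k\delta=1/(8\alpha)$, and the mean of $u_j(z_j(t))$ over $J_j$ is $x_j/F_j$. Define
\[
E_j:=\big\{t\in J_j:\ \bar\phi_j(t)\le\tfrac12\ \text{ and }\ u_j(z_j(t))\le4\alpha x_j/F_j\big\}.
\]
By Markov's inequality, $J_j\setminus E_j$ has measure at most $F_j/(2\alpha)$. Since $w_j\le\alpha\omega_jF_j^{\alpha-1}$ on $J_j$, we obtain
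\begin{equation}
\label{eq:Ej}
\int_{E_j}w_j(t)\diff t\ge\tfrac12\omega_jF_j^\alpha,\qquad\text{and}\qquad u_j(z_j'(t))\ge4\,u_j(z_j(t))\ \text{ for } t\in E_j .
\end{equation}

\paragraph{Charging the delay.}
Let $B$ be the set that Lemma~\ref{lem:control} associates with $\tilde m$. For almost all $t\notin B$, Lemma~\ref{lem:pf} and~\eqref{eq:Ej} give $\sum_{j\text{ late}}w_j(t)\one_{E_j}(t)\le W(t)/4$. On $B$, this sum is at most $W(t)$. Integrating over time,
\[
\frac12\sum_{j\text{ late}}\omega_jF_j^\alpha\le\frac14\Delay+\int_BW(t)\diff t .
\]
The jobs that are not late contribute at most $\kappa^\alpha\sum_j\omega_j|I_j|^\alpha$ to $\Delay$. As $\Delay$ is finite, we can rearrange to get
\[
\Delay\le2\kappa^\alpha\sum_j\omega_j|I_j|^\alpha+4\int_BW(t)\diff t .
\]
Lemma~\ref{lem:control} and~\eqref{eq:tildem} finish the proof, because $4\cdot6\cdot52\cdot32<4\cdot10^4$.
\end{proof}

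\subsection{Proof of Theorem~\ref{th:lower}.}
\label{sec:prooflower}

We construct a random instance on which $\Opt$ is always small, while every deterministic clairvoyant algorithm has a large expected cost. This suffices by Yao's principle. The parameters are positive integers $N$, $K\le N$ and $L\le N$, together with $M=4\lceil N^{3/\alpha}\rceil$ and $H\in\{1,M\}$. Note that $(M/4)^\alpha\ge NKL$.

Jobs arrive on $L$ time scales, and at each time one resource is singled out as the bottleneck. An online algorithm cannot reduce its expected use of the bottleneck by timing its jobs. An offline schedule can, because it knows which job of each batch will conflict with the later bottlenecks.

\paragraph{One epoch.}
An epoch is a time interval of length $M^L$. For $0\le\ell\le L$, partition it into \emph{periods of level $\ell$}, each of length $M^\ell$. Periods of level $0$ are \emph{slots}. The \emph{parent} of a period of level $\ell<L$ is the period of level $\ell+1$ that contains it. A period is \emph{active} if it lies in the first half of its parent. The lengths of the active periods add up to $LM^L/2$. Each active period $I$ has an independent uniform label $\sigma_I\in[K]$.

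A slot \emph{remembers} an active period $I$ if it lies in the parent of $I$, and in one of the $H$ periods of length $|I|$ that directly follow $I$. A slot remembers at most $HL$ periods. A \emph{type} is a pair $b=(s,\tau)$, where $s$ is a slot and $\tau$ assigns a value $\tau_I\in[K]$ to each period $I$ that $s$ remembers. There are at most $(MK^H)^L$ types. The type $b$ is \emph{refuted} at time $t$ if $\tau_I\ne\sigma_I$ for some remembered period $I$ that has ended by time $t$. The \emph{bottleneck} during slot $s$ is the unique type $(s,\tau)$ that is never refuted. Let $q_b$ be the probability that $b$ is the bottleneck during its slot. Then $q_b\ge K^{-HL}$ and $\sum_bq_b=M^L$.

At the start of each active period $I$, we release $K$ jobs $(I,1),\dots,(I,K)$, each of size $|I|$ and weight $|I|\,(M|I|/2)^{-\alpha}$. Job $(I,c)$ has a requirement $a_b$ for each type $b=(s,\tau)$. If $b$ is refuted at the start of $I$, then $a_b=0$. Otherwise,
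\begin{equation}
a_b=\begin{cases}
1/K&\text{if } s\subseteq I,\\
\one\{\tau_I=c\}&\text{if $s$ remembers $I$},\\
1&\text{if $s$ is any other slot after $I$ in the parent of $I$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Thus no job released before the end of $I$ depends on $\sigma_I$.

\paragraph{The instance.}
There are $2^N$ \emph{sites}, and one resource $(\nu,b)$ for each site $\nu$ and type $b$. Let $R=K^{HL}$. Resource $(\nu,b)$ has switching cost $\beta_b=Rq_b\ge1$ and no power cost. Time is divided into $N$ phases, each of which consists of $R$ consecutive epochs with independent labels. Let $S_1$ be the set of all sites, and let $S_{n+1}$ be a uniformly random half of $S_n$. A job released in phase $n$ has the rate function
\[
u(z)=\sum_{\nu\in S_n}\ \min_{b:\,a_b>0}\frac{z_{\nu,b}}{a_b}.
\]

\paragraph{The offline cost.}
We use only the single site in $S_{N+1}$. Run job $(I,\sigma_I)$ at rate one during $I$. Run the other jobs of $I$ at rate one during the next period of the same level, which has the same parent.

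We bound the load on a type $b=(s,\tau)$ at a time $t$. At each level, at most $K$ jobs are running, and the parent of their periods contains $t$. Let $\ell_0$ be the lowest level at which $s$ and $t$ lie in the same period.
\begin{itemize}
\item Levels below $\ell_0-1$ contribute nothing, since $s$ lies outside the parent.
\item Level $\ell_0-1$ contributes at most $K$. If $H=M$, then the requirements of the jobs of one period add up to at most one, and this level contributes at most $2$.
\item At a level $\ell\ge\ell_0$, the slot $s$ lies in the current period. The running job of that period contributes at most $1/K$. The running jobs of the previous period $I$ contribute at most one, and only if $\tau_I\ne\sigma_I$. In that case, $b$ is refuted from the start of the current period of level $\ell$. All running jobs of lower levels were released within this period, so they contribute nothing. Hence the previous period contributes at no more than one level $\ell\ge\ell_0$.
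\end{itemize}
The load is therefore at most $\rho$, where $\rho=L/K+K+1$ if $H=1$, and $\rho=L/K+3$ if $H=M$. Activating $\rho$ units of each resource at the site costs $\rho RM^L$. The jobs of a period $I$ have flow-time at most $2|I|$, and hence delay cost at most $K|I|(4/M)^\alpha$ in total. We conclude that
\begin{equation}
\label{eq:optupper}
\Opt\le\rho RM^L+NR\cdot\frac{LM^L}{2}\cdot K\Big(\frac4M\Big)^\alpha\le(\rho+1)RM^L .
\end{equation}

\paragraph{The online cost.}
Fix a deterministic algorithm. Let $Z_n$ be the integral, over phase $n$, of the total allocation of the current bottleneck type at the sites in $S_n$. Let $Z=\sum_nZ_n$. Within its own epoch, a job adds at least $a_b$ to $Z$ per unit of work, where $b$ is the current bottleneck.

Fix an active period $I$, and let $y_c\le|I|$ be the work done on job $(I,c)$ during $I$. This work adds at least $\frac1K\sum_cy_c$ to $Z$. If job $(I,\sigma_I)$ completes within the parent of $I$, then it adds a further $|I|-y_{\sigma_I}$. Otherwise its flow-time is at least $M|I|/2$, and its delay cost is at least $|I|$. In both cases, the jobs of $I$ contribute at least
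\[
\frac1K\sum_cy_c+|I|-y_{\sigma_I}
\]
to $Z+\Delay$. The vector $y$ is independent of $\sigma_I$, so this quantity has expectation $|I|$. Summing over all active periods,
\begin{equation}
\label{eq:Zlower}
\E[Z+\Delay]\ge NRLM^L/2 .
\end{equation}

Next, let $\mu_{\nu,b}(t)=\sup_{t'<t}m_{\nu,b}(t')$, so that $\Cp(m)\ge\sum_{\nu,b}\beta_b\,\mu_{\nu,b}(\infty)$. In an epoch $[t_0,t_1)$, type $b$ is the bottleneck for one unit of time on an event $A$, and never otherwise. The event $A$ has probability $q_b$ and is independent of the past and of $S_n$. The contribution of $(\nu,b)$ to $Z$ in this epoch is at most
\[
\one_A\,\mu_{\nu,b}(t_0)+\mu_{\nu,b}(t_1)-\mu_{\nu,b}(t_0).
\]
Let phase $n$ end at time $T_n$. Summing over its $R$ epochs, and using $Rq_b+1\le2\beta_b$, gives
\[
\E Z_n\le2\,\E\sum_{\nu\in S_n}\sum_b\beta_b\,\mu_{\nu,b}(T_n)=4\,\E\sum_{\nu\in S_n\setminus S_{n+1}}\sum_b\beta_b\,\mu_{\nu,b}(T_n).
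\]
The equality holds because $S_{n+1}$ is a uniform half of $S_n$, given everything before $T_n$. The sets $S_n\setminus S_{n+1}$ are disjoint, so $\E Z\le4\,\E\,\Cp(m)$. By~\eqref{eq:Zlower}, the expected cost is at least $NRLM^L/8$. By~\eqref{eq:optupper}, the competitive ratio is at least
\begin{equation}
\label{eq:ratio}
\frac{NL}{8(\rho+1)} .
\end{equation}

\paragraph{Choice of parameters.}
Let $N=\lfloor\frac12\log_2d\rfloor$. The instance uses at most $d$ resources if $L\log_2(MK^H)\le N$. Any remaining resources are left unused.

For (ii), take $H=1$ and $L=K^2$. Then $\rho+1\le4K$, so~\eqref{eq:ratio} is at least $NK/32$. Since $\log M=\mathcal{O}(\log N)$, we can take $K=\Theta(\sqrt{N/\log N})$.

For (iii), take $H=M$ and $L=K$. Then $\rho+1=5$, so~\eqref{eq:ratio} equals $NK/40$. We can take $K=\Theta(N^{1-3/\alpha}/\log N)$.

For (i), take $K=L=R=1$, and replace the resources of each site by a single resource with switching cost $M$. Jobs of phase $n$ have $u(z)=\sum_{\nu\in S_n}z_\nu$, which has width one. Let $Z_n$ count all allocations at $S_n$ during phase $n$. Then~\eqref{eq:optupper} holds with $\rho=1$, and~\eqref{eq:Zlower} is unchanged. A phase has length $M$, so $Z_n\le M\sum_{\nu\in S_n}\mu_\nu(T_n)$. The same halving argument gives $\E Z\le2\,\E\,\Cp(m)$, and the ratio is at least $N/8$. \qed

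\section{Conclusion.}
\label{sec:conclusion}

The balancing principle of BCS extends from one pool of servers to many substitutable and complementary resources, once spending is directed by the prices of a fair allocation. The loss is polylogarithmic in the number of resources and does not depend on the workload.

Three questions remain. The first is the exact exponent for $\alpha=1$ and unrestricted width, which lies in $[3/2,2]$. The second is the optimal dependence on $\varepsilon$ in Theorem~\ref{th:pred}. The third is the competitive ratio with integer capacities for more than one resource.

\begin{thebibliography}{99}\small

\bibitem{aq} Albers, S. and Quedenfeld, J. (2021). Algorithms for energy conservation in heterogeneous data centers. arXiv:2107.14672.

\bibitem{alon} Alon, N., Awerbuch, B., Azar, Y., Buchbinder, N., and Naor, J. (2009). The online set cover problem. \emph{SIAM Journal on Computing}, 39(2).

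\bibitem{aubin} Aubin, J.-P. and Cellina, A. (1984). \emph{Differential Inclusions}. Springer.

\bibitem{ap} Azar, Y. and Panigrahi, D. (2012). Online load balancing on unrelated machines with startup costs. arXiv:1203.4619.

\bibitem{apt} Azar, Y., Panigrahi, D., and Touitou, N. (2022). Online graph algorithms with predictions. In \emph{SODA}.

\bibitem{bcn} Buchbinder, N., Chen, S., and Naor, J. (2014). Competitive analysis via regularization. In \emph{SODA}.

\bibitem{bn} Buchbinder, N. and Naor, J. (2009). Online primal-dual algorithms for covering and packing. \emph{Mathematics of Operations Research}, 34(2).

\bibitem{chan} Chan, S.-H., Lam, T.-W., Lee, L.-K., Liu, C.-M., and Ting, H.-F. (2011). Sleep management on multiple machines for energy and flow time. In \emph{ICALP}.

\bibitem{cip} Chen, Q., Im, S., and Petety, A. (2024). Online scheduling via gradient descent for weighted flow time minimization. arXiv:2409.03020.

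\bibitem{christianson} Christianson, N. (2026). A linear lower bound for convex body chasing in every norm. arXiv:2610.32670.

\bibitem{chw} Christianson, N., Handina, T., and Wierman, A. (2022). Chasing convex bodies and functions with black-box advice. In \emph{COLT}.

\bibitem{edmonds} Edmonds, J. (2000). Scheduling in the dark. \emph{Theoretical Computer Science}, 235(1).

\bibitem{eg} Eisenberg, E. and Gale, D. (1959). Consensus of subjective probabilities: The pari-mutuel method. \emph{Annals of Mathematical Statistics}, 30(1).

\bibitem{ikm} Im, S., Kulkarni, J., and Munagala, K. (2018). Competitive algorithms from competitive equilibria: Non-clairvoyant scheduling under polyhedral constraints. \emph{Journal of the ACM}, 65(1). See also arXiv:1404.1097.

\bibitem{jlz} J\"ager, S., Lindermayr, A., and Zondervan, B. (2026). Single-machine guarantees on unrelated machines and beyond: Proportional fairness for nonclairvoyant polytope scheduling. arXiv:2610.32545.

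\bibitem{jn} John, F. and Nirenberg, L. (1961). On functions of bounded mean oscillation. \emph{Communications on Pure and Applied Mathematics}, 14(3).

\bibitem{khas} Khas'minskii, R. Z. (1959). On positive solutions of the equation $\mathfrak{A}u+Vu=0$. \emph{Theory of Probability and Its Applications}, 4(3).

\bibitem{lam} Lam, T.-W., Lee, L.-K., Ting, H.-F., To, I. K. K., and Wong, P. W. H. (2009). Sleep with guilt and work faster to minimize flow plus energy. In \emph{ICALP}.

\bibitem{lin} Lin, M., Wierman, A., Andrew, L. L. H., and Thereska, E. (2013). Dynamic right-sizing for power-proportional data centers. \emph{IEEE/ACM Transactions on Networking}, 21(5).

\bibitem{lv} Lykouris, T. and Vassilvitskii, S. (2018). Competitive caching with machine learned advice. In \emph{ICML}.

\bibitem{rm} Rutten, D. and Mukherjee, D. (2021). Online capacity scaling augmented with unreliable machine learning predictions. arXiv:2101.12160.

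\bibitem{sellke} Sellke, M. (2020). Chasing convex bodies optimally. In \emph{SODA}.

\bibitem{vaze} Vaze, R. and Nair, J. (2024). Capacity provisioning motivated online non-convex optimization problem with memory and switching cost. arXiv:2403.17480.

\bibitem{yds} Yao, F., Demers, A., and Shenker, S. (1995). A scheduling model for reduced CPU energy. In \emph{FOCS}.

\end{thebibliography}

\appendix

\section{Proofs.}

\subsection{MBCS is well defined.}
\label{app:wellposed}

Fix the set of alive jobs. Let $\Pi(t,m)$ be the set of share vectors if all $m_i$ and $w_j(t)$ are positive, and the set of all probability vectors otherwise. This set is non-empty. It is convex, because~\eqref{eq:share} says that $\sum_i\pi_im_i'/m_i>1$ whenever $U_t(m')>U_t(m)$.

The graph of $\Pi$ is closed. To see this, let $(t_n,m_n,\pi_n)\to(t,m,\pi)$ along the graph, where all $m_i$ and $w_j(t)$ are positive, and let $\sum_i\pi_im_i'/m_i\le1$. For small $s>0$, the positive vector $m''=(1-2s)m'+sm$ satisfies this inequality strictly. Hence $U_{t_n}(m'')\le U_{t_n}(m_n)$ for large $n$. By continuity and concavity,
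\[
U_t(m)\ge U_t(m'')\ge U_t(m')+W(t)\ln(1-2s),
\]
and we let $s\downarrow0$.

Thus~\eqref{eq:ode} is a differential inclusion whose right side is upper semicontinuous, has non-empty compact convex values, and grows at most linearly in $m$. Such an inclusion has an absolutely continuous solution for all future times~\cite[Chapter 2]{aubin}. MBCS follows one such solution until the next release or completion, and uses the maximizer of least norm in~\eqref{eq:pf}. These choices are measurable and involve no job sizes. Since $\beta_i\diff m_i/\diff t\ge W/d-\theta_im_i$, each $m_i$ is positive after the first release.

Suppose that job $j$ never completes. Then $W$, all $m_i$, and $w_j/W$ are bounded away from zero for large $t$. Lemma~\ref{lem:pf}, with $z'_j=\tilde m=m$ and all other allocations zero, gives $u_j(z_j)\ge(w_j/W)\,u_j(m)$. So the rate of job $j$ is bounded away from zero, a contradiction. \qed

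\subsection{Proof of Theorem~\ref{th:pred}.}
\label{app:pred}

We first record a consequence of Proposition~\ref{prop:main} for $\alpha=1$. Suppose that each job $j$ of a set $\mathcal A$, possibly with reduced size, is handed to MBCS at a time $e_j\ge r_j$. Take a near-optimal schedule for $\mathcal A$, with completion times $C_j^*$. The interval $I_j=[r_j,\max(C_j^*,e_j)]$ contains $e_j$, so the proposition bounds the cost of this run of MBCS by
\begin{equation}
\label{eq:handover}
\mathcal{O}(\Gamma)\cdot\Opt(\mathcal A)+\mathcal{O}(1)\cdot\sum_{j\in\mathcal A}\omega_j(e_j-r_j).
\end{equation}

\paragraph{The algorithm.}
Run MBCS until the time $t_0$ at which its delay cost reaches $\varepsilon^4P$. By Lemma~\ref{lem:control}, this costs at most $5\varepsilon^4P$. If $t_0$ never occurs, then this bound and Theorem~\ref{th:main} prove the claim. Otherwise, Theorem~\ref{th:main} gives
\begin{equation}
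\label{eq:Pbound}
P\le\mathcal{O}(\varepsilon^{-4}\Gamma)\cdot\Opt .
\end{equation}

At time $t_0$, shut MBCS down. From then on, use the capacity $\hat m$ of the plan, and its allocations $\hat z_j$ for matched jobs. A matched job that is alive at $t_0$, with age $a_j=t_0-r_j>0$, has missed the resources $v_j=\int_{r_j}^{t_0}\hat z_j$. Let $\hat C_j$ be its planned completion time and $D_j=(\hat C_j-t_0)^++a_j/\varepsilon^3$. Give it the \emph{make-up} allocation $v_j/(\varepsilon D_j)$ during $[t_0+D_j,\,t_0+(1+\varepsilon)D_j]$. This interval starts after $\hat C_j$ and has length at least $a_j$. By concavity, it restores all progress that the job has missed.

A matched job that is unfinished at the end of its planned and make-up service is handed to a second copy of MBCS. An unfinished unmatched job is handed to this copy at time $\max(r_j,t_0)$. Only jobs of $\mathcal E$ are handed over.

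\paragraph{Delay cost.}
Put $a_j=0$ for jobs released at or after $t_0$. A matched job that is not finished by $t_0$ completes, or is handed over, by age $(1+\varepsilon)\hat F_j+3a_j/\varepsilon^3$. Since $\sum_j\omega_ja_j\le\varepsilon^4P$, the delay cost outside the second copy is at most $\sum_j\omega_j\hat F_j+\mathcal{O}(\varepsilon)P$. For the same reason, the handed-over jobs satisfy
\begin{equation}
\label{eq:ages}
\sum_j\omega_j(e_j-r_j)\le2\sum_{j\in\mathcal E\text{ matched}}\omega_j\hat F_j+\mathcal{O}(\varepsilon)P .
\end{equation}

\paragraph{Make-up capacity.}
Write $\hat m$ as a sum of blocks whose costs add up to $\Cp(\hat m)$, and split each $\hat z_j$ among them as in Lemma~\ref{lem:smooth}. Fix a block $h\one_I$, and let $v_j'$ be the part of $v_j$ drawn from it. Jobs with $D_j\le x$ were released no earlier than $t_0-\varepsilon^3x$. Hence
\[
G(x):=\sum_{j:\,D_j\le x}v_j'\le h\min(\varepsilon^3x,\,|I|).
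\]
At time $t_0+x$, only jobs with $x/2\le D_j\le x$ receive make-up service, so their load is at most $2G(x)/(\varepsilon x)\le2\varepsilon^2h$. One block of this height and of length $2|I|$ therefore covers all jobs with $D_j\le|I|$. It costs at most $4\varepsilon^2h(\beta+\theta|I|)$.

Each job with $D_j>|I|$ gets its own block. The switching cost of these blocks is
\[
\frac\beta\varepsilon\sum_{j:\,D_j>|I|}\frac{v'_j}{D_j}\le\frac\beta\varepsilon\int_{|I|}^\infty\frac{G(x)}{x^2}\diff x\le\beta h\varepsilon^2\Big(1+3\ln\frac1\varepsilon\Big)\le3\varepsilon\beta h .
\]
Their power cost is at most $\theta\sum_jv'_j$. Summed over all blocks, this is at most the power cost of the plan before $t_0$, which the algorithm has not paid. So the planned and make-up capacity together cost at most $(1+7\varepsilon)\,\Cp(\hat m)$.

\paragraph{Total cost.}
By these bounds,~\eqref{eq:handover} and~\eqref{eq:ages}, the total cost is at most
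\[
(1+\mathcal{O}(\varepsilon))P+\mathcal{O}(\Gamma)\cdot\Opt(\mathcal E)+\mathcal{O}(1)\cdot\sum_{j\in\mathcal E\text{ matched}}\omega_j\hat F_j .
\]
This gives the first bound of the theorem. The second follows from~\eqref{eq:Pbound}, because $\Opt(\mathcal E)\le\Opt$ and the last sum is at most $P$. \qed

\subsection{Proof of Theorem~\ref{th:int}.}
\label{app:int}

\paragraph{The algorithm.}
The system starts \emph{asleep}. While it is asleep, arriving jobs are held. It wakes up when the held jobs have accrued a delay cost of $\beta$. While it is awake, all held and newly arriving jobs are handed to MBCS, and one extra server is given to the oldest alive job. The system falls asleep once it has been empty for a total time $\beta/\theta$ since it last woke up. If $\theta=0$, it stays awake.

The extra server can only make jobs finish earlier. Since MBCS is non-clairvoyant, its run is the same as on an instance with reduced sizes, so~\eqref{eq:handover} applies.

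Let $m$ be the capacity of MBCS. Define an integer $n(t)$, initially zero, that increases by one when $m$ reaches $n+2$, and decreases by one when $m$ falls to $n\ge1$. Then $m-2\le n\le m$. After each change we have $m=n+1$, so $V^+(n)\le V^+(m)$. Hence $\Cp(n)\le\Cp(m)$. The algorithm keeps $n+3\ge m+1$ servers active while awake, and $n$ servers while asleep.

\paragraph{The number of wake-ups.}
Let $Q$ be the number of wake-ups, and fix any integer schedule. Consider the interval between two consecutive wake-ups. It consists of an awake part of length at least $\beta/\theta$, followed by a sleeping part. If the schedule activates a server in this interval, it pays $\beta$. Otherwise its capacity is non-increasing there, and two cases remain. If it has a server throughout the awake part, it pays at least $\beta$ for power. If not, it has no server during the sleeping part, and the jobs released in that part accrue a delay cost of $\beta$. Hence $(Q-1)\beta\le\Opt_{int}$. Every non-empty instance has $\Opt_{int}\ge\beta$, so $Q\beta\le2\,\Opt_{int}$.

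\paragraph{Total cost.}
Holding jobs costs $\sum_j\omega_j(e_j-r_j)=Q\beta$. By~\eqref{eq:handover} with $d=k=1$, the run of MBCS costs $\mathcal{O}(\Opt+Q\beta)$. While the system is awake and non-empty, some job runs at rate at least one. The total awake time thus has power cost at most $\theta\sum_jx_j+Q\beta$ per server. By concavity, $u_j(z)\le z$, so $\theta\sum_jx_j\le\Opt$. The three additional servers therefore cost at most $3(2Q\beta+\Opt)$. Since $\Opt\le\Opt_{int}$, the total cost is $\mathcal{O}(\Opt_{int})$. \qed

\end{document}
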